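\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\partial_{\mathcal P}\Omega_T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ET}{E_{\mathrm T}}
\newcommand{\ES}{E_{\mathrm S}}
\newcommand{\EN}{E_{\mathrm N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Trudinger's equation with data of finite $p$-variation]{Uniqueness and comparison principle for Trudinger's parabolic equation with boundary values of finite $p$-variation}
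\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger's equation, uniqueness, comparison principle, $p$-variation, critical H\"older exponent, doubling of time variables}
\subjclass[2020]{Primary 35K65; Secondary 35K55, 35B51, 35D30}

\begin{abstract}
For every $p>1$, we prove the comparison principle for sign-changing weak sub- and supersolutions of
\[
\partial_t\bigl(|u|^{p-2}u\bigr)=\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)
\]
when the lateral boundary values are continuous, Lipschitz in space and of finite $p$-variation in time. The last two conditions are needed only near the level zero. This includes the scale-critical H\"older exponent $1/p$ itself, and data that are not H\"older continuous of any order. For such data the Cauchy--Dirichlet problem has exactly one continuous solution. Without the Lipschitz condition, we prove comparison for the H\"older exponent $(2p-2)/p^2$ if $p>2$, and for finite $q$-variation with $q<p$ if $p\le2$.
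\end{abstract}
\maketitle

\section{Introduction}

We study the comparison principle for sign-changing weak solutions of Trudinger's equation \cite{Tru68}
\begin{equation}\label{PDE}
\partial_t\bigl(|u|^{p-2}u\bigr)=\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr),\qquad 1<p<\infty,
\end{equation}
in a Lipschitz cylinder $\Om_T=\Om\times(0,T)$. What is known depends on how the lateral boundary values $\psi$ vary in time. Otto \cite{Ott96} treated time-independent values. Anttila, Lindqvist and Parviainen \cite{ALP26} obtained uniqueness for values that are monotone in time and, when $p\ge2$, for $C^2$ values. The closest earlier result is due to Anttila and Parviainen \cite{AP26}, who proved comparison when $\psi$ is $\alpha$-H\"older continuous in time with
\begin{equation}\label{eq:old}
\alpha>\frac1p\quad\text{for }p<2,\qquad\qquad \alpha>\frac{2p-2}{3p-2}\quad\text{for }p\ge2 .
\end{equation}

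The exponent $1/p$ is singled out by scaling. The map $u\mapsto r^{-1}u(rx,r^pt)$ preserves the equation, the size of the gradient, and the $1/p$-H\"older seminorm in time. We reach this exponent for every $p>1$, and we show that no modulus of continuity in time has to be prescribed. Our main results, Theorems~\ref{thm:unique} and~\ref{thm:main}, give \emph{existence}, \emph{uniqueness} and \emph{comparison} for continuous lateral values that are Lipschitz in space and satisfy
\[
\int_{\partial\Om}\ \sup_{t_0<\dots<t_N}\sum_{i=1}^N|\psi(y,t_i)-\psi(y,t_{i-1})|^p\dd y<\infty .
\]
It is enough that some truncation $\max\{-k,\min\{\psi,k\}\}$, $k>0$, has these two properties. The displayed condition holds for $1/p$-H\"older functions and for monotone functions, and it is invariant under every continuous increasing change of time. It also allows $\psi=\ell^{-1}\sin\ell$ with $\ell=\log(2T/|t-t_0|)$. This function changes sign infinitely often, has infinite total variation, and is not H\"older continuous of any order.

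Theorem~\ref{thm:rough} assumes no spatial regularity beyond that in \cite{AP26}, and it extends the result of \cite{AP26} for every $p$. For $p>2$ it replaces \eqref{eq:old} by $\alpha\ge(2p-2)/p^2$, a bound that tends to $0$ instead of $2/3$ as $p\to\infty$. For $p\le2$ it replaces H\"older continuity by finite $q$-variation with $q<p$. We have not been able to remove the Lipschitz condition from Theorem~\ref{thm:main}, and we do not discuss variation exponents larger than $p$.

We use Otto's version of Kru\v zkov's doubling of time variables \cite{Kru70,Ott96}. From \cite{AP26} we take the idea of a gap that is large at the boundary and small inside, together with the absorption of its gradient by the monotonicity term. The squeezing between auxiliary solutions follows \cite{ALP26}. The new ingredients are a gap that depends on the value of the solution, and an energy estimate near the level zero in which the $p$-variation appears.

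For non-negative solutions under positivity assumptions, comparison was proved in \cite{LL22,BS24}. The homogeneity of the equation, on which our gap is based, is exploited in \cite{LL22}. For regularity we refer to \cite{BDL21,BDGLS26}, and for the relation to viscosity solutions to \cite{LPS26}.

\subsection*{Plan of the proof}
Doubling compares a subsolution $u(x,t)$ with a supersolution $v(x,s)$ for $|t-s|<\eps$. To keep the lateral values ordered, one has to raise $v$. Adding a constant does not preserve the equation. The map $w\mapsto w+\lambda|w|$ does preserve it on each of the sets $\{v>0\}$ and $\{v<0\}$, but it does not raise the value zero. We therefore use
\[
w\mapsto w+\lambda g(w,\mu),
\]
where $g(w,\mu)$ is the function $|w|$ rounded off on $|w|<\mu$, and $\mu=\mu(x,s)>0$ is at our disposal. The two equations are tested with different functions, chosen so that the doubling errors cancel exactly where $|v|\ge\mu$. What remains is at most $\lambda^{\min\{1,p-1\}}$ times the sum of a constant and the \emph{temporal}, \emph{spatial} and \emph{nodal} errors
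\begin{equation}\label{eq:errors}
\begin{gathered}
\ET=\iint_{\Om_T}\Bigl(\frac{\mu^{p-1}}{\eps}+\mu^{p-2}|\partial_t\mu|\Bigr),\qquad
\ES=\iint_{\Om_T}\frac{|\nabla\mu|^p}{\mu},\\
\EN=\iint_{\{|v|<\mu\}}\frac{|\nabla v|^p}{\mu}.
\end{gathered}
\end{equation}
This is Proposition~\ref{prop:main}. The errors need not be small. It suffices that they stay bounded as $\lambda\downarrow0$, and this is why the critical exponent is accessible.

Lemma~\ref{lem:nodal2} bounds $\EN$ in terms of boundary values alone when $v$ is a solution. In Lemma~\ref{lem:boundary} we approximate $\psi$ with relative accuracy of order $\lambda$ and construct $\mu$ on the boundary. Constants depending on $\lambda$ occur there, but they multiply only quantities such as the $p$-variation of $\psi$ truncated at a small height $m$. These tend to zero with $m$, by Lemma~\ref{lem:var}.

\section{Preliminaries}

Throughout, $p>1$, $T>0$, and $\Om\subset\R^n$ is a bounded Lipschitz domain. We write
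\[
\Sigma=\partial\Om\times[0,T],\qquad \pb=\Sigma\cup(\Om\times\{0\}),
\]
and $V=L^p(0,T;W^{1,p}(\Om))$, $V_0=L^p(0,T;W_0^{1,p}(\Om))$. Further,
\[
b(z)=|z|^{p-2}z,\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad [z]_m=\max\{-m,\min\{z,m\}\},
\]
and $p'=p/(p-1)$, $\nu=\min\{1,p-1\}$. Unlabelled double integrals are over $\Om_T$, and triple integrals are over $(x,t,s)\in\Om\times(0,T)^2$. On $\partial\Om$ we use surface measure and the tangential gradient. The profile
\[
\omega(\sigma)=\bigl((1-\sigma)^+\bigr)^{p'},\quad\sigma\ge0,\qquad\text{satisfies}\qquad|\omega'|=p'\omega^{1/p}.
\]
Given $\eps>0$, we use the grid points $t_i=i\eps\in[0,T]$ and the intervals
\begin{equation}\label{eq:grid}
I_i=[t_i-\eps,t_i+2\eps]\cap[0,T].
\end{equation}
These split into three families of non-overlapping intervals.

\subsection{Terminology}
Solutions and boundary inequalities are understood as in \cite{AP26}.

\begin{definition}
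A function $u\in V$ is a \emph{weak subsolution} of \eqref{PDE} if
\[
\iint\bigl(-b(u)\partial_t\chi+A(\nabla u)\cdot\nabla\chi\bigr)\le0\qquad\text{for all }0\le\chi\in C_0^\infty(\Om_T).
\]
It is a \emph{weak supersolution} if $-u$ is a weak subsolution, and a \emph{solution} if it is both. A \emph{local solution} is a solution in every cylinder compactly contained in $\Om_T$.
\end{definition}

\begin{definition}\label{def:order}
For $u,v\in V$ we write $u\le v$ on $\pb$ if $(u-v)^+\in V_0$ and
\[
\lim_{h\downarrow0}\frac1h\int_h^{2h}\!\!\int_\Om\bigl(b(u)-b(v)\bigr)^+\dd x\dd t=0 .
\]
A solution $u$ solves the \emph{Cauchy--Dirichlet problem} with boundary values $\psi\in C(\overline{\Om_T})\cap V$ if $u\le\psi\le u$ on $\pb$.
\end{definition}

For a function $f$ on an interval $J$, let $\Var_p(f;J)$ be the supremum of $\sum_i|f(s_i)-f(s_{i-1})|^p$ over all finite increasing sequences in $J$. We omit $J$ when $J=[0,T]$.

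\begin{definition}\label{def:adm}
A function $\psi\in C(\overline{\Om_T})$ is \emph{admissible} if there are $k,L>0$ such that the restriction $f$ of $[\psi]_k$ to $\Sigma$ satisfies
\[
|f(y,t)-f(y',t)|\le L|y-y'|\quad\text{for all }y,y',t,\qquad\int_{\partial\Om}\Var_pf(y,\cdot)\dd y<\infty .
\]
\end{definition}

The integrand is lower semicontinuous, hence measurable. For $n=1$ the Lipschitz condition is automatic.

\subsection{Quoted results}
We use three known facts.

\smallskip\noindent
(F1) If $\varphi$ is Lipschitz on $\overline{\Om_T}$, the Cauchy--Dirichlet problem with boundary values $\varphi$ has a solution in $V\cap C([0,T];L^p(\Om))$. See \cite[Section 1]{AL83} and \cite[Section 2]{ALP26}.\footnote{In \cite{AL83} the vector field is strongly monotone, which serves to identify the limit of the approximate fluxes. For $p<2$ this step is done by Minty's argument, as in the proof of Theorem~\ref{thm:unique} below.}

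\smallskip\noindent
(F2) A bounded solution as in (F1) is locally H\"older continuous in $\Om_T$, with estimates that depend on the solution only through its supremum norm. It takes the values $\varphi$ continuously on $\Om\times\{0\}$ and on $\partial\Om\times(0,T)$. See \cite[Theorems 1.1--1.3]{BDL21}.

\smallskip\noindent
(F3) For each $\ell>0$ there is a bi-Lipschitz map $(y,\delta)\mapsto x$ of $\partial\Om\times[0,\ell]$ onto a neighbourhood of $\partial\Om$ in $\overline\Om$, with $(y,0)\mapsto y$. See \cite[Theorem 2.3]{Lic19}. We call it a \emph{collar of height $\ell$}.

\section{Doubling of time variables}\label{sec:doubling}

We need a variant of the chain rule of \cite{AL83,Ott96} that allows products of monotone functions.

\begin{lemma}\label{lem:chain}
Let $z$ be a weak subsolution. Let $E(\tau)\ge0$ be bounded, monotone and Lipschitz. Let $F(x,t,\tau)\ge0$ be bounded, measurable, Lipschitz in $(t,\tau)$ uniformly in $x$, and zero for $t$ outside a compact subset of $(0,T)$. Assume that $F$ is nondecreasing in $\tau$ or nonincreasing in $\tau$, and that $\chi=F(\cdot,\cdot,z)\in V_0$. Then
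\[
\iint A(\nabla z)\cdot\nabla\bigl(E(z)\chi\bigr)\le\iint\int_0^{z(x,t)}E(\tau)\,\partial_tF(x,t,\tau)\,b'(\tau)\dd\tau .
\]
For a weak supersolution the inequality is reversed.
\end{lemma}

\begin{proof}
Suppose more generally that $z\in V$ and $\partial_t\beta(z)-\dv\mathbf a\le f$ in distributions. Here $\beta$ is locally absolutely continuous with $0\le\beta'\le Cb'$, and $\mathbf a\in L^{p'}$, $f\in L^1$. We claim that
\begin{equation}\label{eq:chain}
\iint\mathbf a\cdot\nabla\chi\le\iint f\chi+\iint\int_0^z\partial_tF\,\beta'\dd\tau .
\end{equation}
Let $P(x,t,w)=\int_0^wF\beta'\dd\tau$. Take $h>0$ if $F$ is nondecreasing, and $h<0$ otherwise. For small $|h|$ the average $\chi_h(t)=\frac1h\int_t^{t+h}\chi$ is a legitimate test function, because $\chi$ is a limit in $V_0$ of uniformly bounded non-negative test functions. By the monotonicity of $F$,
\begin{align*}
-\iint\beta(z)\partial_t\chi_h&=\iint\frac{\beta(z(t))-\beta(z(t-h))}{h}\,F(t,z(t))\\
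&\ge\iint\frac{P(t,z(t))-P(t,z(t-h))}h=-\iint\frac{P(t+h,z(t))-P(t,z(t))}h .
\end{align*}
As $h\to0$, we have $\chi_h\to\chi$ in $V_0$ and boundedly. Dominated convergence gives \eqref{eq:chain}.

Apply \eqref{eq:chain} to the subsolution $z$, with $F$ replaced by $E(\tau)$ times an arbitrary non-negative test function. With $\beta(w)=\int_0^wEb'$ this gives
\[
\partial_t\beta(z)-\dv\bigl(E(z)A(\nabla z)\bigr)\le-A(\nabla z)\cdot\nabla E(z).
\]
A second application of \eqref{eq:chain}, now to this inequality and the given $F$, proves the lemma. For a supersolution consider $-z$.
\end{proof}

Fix an even convex $\Gamma\in C^\infty(\R)$ with $\Gamma\ge\frac12$ and $\Gamma(w)=|w|$ for $|w|\ge1$. For $\mu>0$ let $g(w,\mu)=\mu\Gamma(w/\mu)$. Then
\begin{equation}\label{eq:g}
\begin{gathered}
\max\{|w|,\mu/2\}\le g\le\max\{|w|,\mu\},\qquad|g_w|\le1,\\
|g_\mu|+\mu|g_{ww}|+\mu|g_{w\mu}|\le C\ind_{\{|w|<\mu\}} .
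\end{gathered}
\end{equation}
Let $0<\lambda\le\frac14$, and let $\eta\in C_0^\infty(\lambda,2\lambda)$ be a probability density with $\eta\le2/\lambda$. For $\lambda<\sigma<2\lambda$ put $\Phi_\sigma(w)=w+\sigma g(w,\mu)$, so that $\frac12\le\Phi'_\sigma\le\frac32$. With $S=(z-w)/g(w,\mu)$, our two test functions are
\begin{align*}
H(z,w,\mu)&=\int\ind_{\{z>\Phi_\sigma(w)\}}\,\eta(\sigma)\dd\sigma=\int_0^S\eta(\sigma)\dd\sigma,\\
K(z,w,\mu)&=\int\ind_{\{z>\Phi_\sigma(w)\}}\,\Phi_\sigma'(w)^{p-1}\eta(\sigma)\dd\sigma=\int_0^S(1+\sigma g_w)^{p-1}\eta(\sigma)\dd\sigma .
\end{align*}
They are smooth, bounded and non-negative, and they vanish for $z\le w+\lambda g$. Their first derivatives are bounded when $\mu$ stays away from zero. Their primitives are
\[
Q(z,w,\mu)=\int_{-\infty}^zH(\tau,w,\mu)b'(\tau)\dd\tau,\qquad
\tilde Q(z,w,\mu)=\int_w^\infty K(z,\tau,\mu)b'(\tau)\dd\tau .
\]

From now on $\mu$ is a positive Lipschitz function on $\overline{\Om_T}$. In triple integrals $u$ is evaluated at $(x,t)$, while $v$ and $\mu$ are evaluated at $(x,s)$. The functions $H,K,Q,\tilde Q$ are evaluated at $(u,v,\mu)$. We fix $0\le\zeta\in C_0^\infty(0,T)$ and a standard mollifier $\phi_\eps$ supported in $[-\eps,\eps]$, and we put $\zeta_\eps(t,s)=\zeta(t)\phi_\eps(t-s)$. We always take $\eps<1$ so small that $\zeta_\eps\in C_0^\infty((0,T)^2)$.

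\begin{proposition}\label{prop:doubling}
Let $u$ be a weak subsolution and $v$ a weak supersolution. Suppose that, for almost all $t,s$ with $|t-s|<\eps$, their traces satisfy
\begin{equation}\label{eq:gap}
u(y,t)\le v(y,s)+\lambda\max\{|v(y,s)|,\mu(y,s)/2\}\qquad\text{on }\partial\Om .
\end{equation}
Then
\begin{equation}\label{eq:doubled}
\iiint\zeta_\eps\bigl(A(\nabla u)\cdot\nabla H-A(\nabla v)\cdot\nabla K\bigr)
\le\iiint\bigl(Q\,\partial_t\zeta_\eps+\tilde Q\,\partial_s\zeta_\eps+\tilde Q_\mu\,\partial_s\mu\,\zeta_\eps\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:g} and \eqref{eq:gap}, both $H\zeta_\eps$ and $K\zeta_\eps$ have zero lateral trace. For almost every fixed $s$, apply Lemma~\ref{lem:chain} to $u$ with $E=1$ and $F=H(\tau,v,\mu)\zeta_\eps$. The lower limit of the $\tau$-integral may be moved to $-\infty$, since the added term integrates to zero in $t$. Hence
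\[
\iint\zeta_\eps A(\nabla u)\cdot\nabla H\dd x\dd t\le\iint Q\,\partial_t\zeta_\eps\dd x\dd t .
\]
Now fix $t$. By \eqref{eq:g} there is $N$ such that $\partial_\tau\log\Phi_\sigma'(\tau)^{p-1}\le N\ind_{\{|\tau|<N\}}$ for all $\sigma,x,s$. Let $E(\tau)=\exp(N[\tau]_N)$. The first formula for $K$ shows that $F=K(u,\tau,\mu)\zeta_\eps/E(\tau)$ is nonincreasing in $\tau$. We apply Lemma~\ref{lem:chain} to $v$, this time moving the base point of the $\tau$-integral to $+\infty$, and obtain
\[
\iint\zeta_\eps A(\nabla v)\cdot\nabla K\dd x\dd s\ge-\iint\bigl(\tilde Q\,\partial_s\zeta_\eps+\tilde Q_\mu\,\partial_s\mu\,\zeta_\eps\bigr)\dd x\dd s .
\]
Integrate each inequality in the remaining variable and subtract.
\end{proof}

\section{Error terms}

The main part of the right-hand side of \eqref{eq:doubled} is
\[
\mathcal I_\eps(u,v)=\iiint\bigl(b(u)-b(v)\bigr)^+\zeta'(t)\phi_\eps(t-s).
\]
We bound everything else by the errors \eqref{eq:errors}. In this section $C$ depends only on $p$ and $\zeta$.

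\begin{lemma}\label{lem:temporal}
The right-hand side of \eqref{eq:doubled} is at most $\mathcal I_\eps(u,v)+C\lambda^\nu\bigl(\iint|v|^{p-1}+\ET\bigr)$.
\end{lemma}

\begin{proof}
We have $Q\,\partial_t\zeta_\eps+\tilde Q\,\partial_s\zeta_\eps=Q\zeta'\phi_\eps+(Q-\tilde Q)\zeta\phi_\eps'$. Apply Lemma~\ref{lem:Q} and integrate in $t$, using $\int\phi_\eps=1$ and $\int|\phi_\eps'|\le C/\eps$.
\end{proof}

\begin{lemma}\label{lem:spatial}
The left-hand side of \eqref{eq:doubled} is at least $-C\lambda^\nu\ES-C\lambda\EN$.
\end{lemma}

\begin{proof}
Let $\xi=(1+Sg_w)\nabla v$ and $c=Sg_\mu\nabla\mu$, so that $\nabla S=(\nabla u-\xi-c)/g$. Then
\[
\nabla H=\eta(S)\nabla S,\qquad\nabla K=(1+Sg_w)^{p-1}\eta(S)\nabla S+K_1\,(g_{ww}\nabla v+g_{w\mu}\nabla\mu),
\]
where $K_1=(p-1)\int_0^S\sigma(1+\sigma g_w)^{p-2}\eta\dd\sigma$ satisfies $|K_1|\le C\lambda$. Since $A$ is homogeneous of degree $p-1$,
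\begin{multline*}
A(\nabla u)\cdot\nabla H-A(\nabla v)\cdot\nabla K\\
=\frac{\eta(S)}g\bigl(A(\nabla u)-A(\xi)\bigr)\cdot(\nabla u-\xi-c)-K_1A(\nabla v)\cdot(g_{ww}\nabla v+g_{w\mu}\nabla\mu).
\end{multline*}
By \eqref{eq:g} and Young's inequality, the last term is bounded in absolute value by
\[
C\lambda\,\frac{|\nabla v|^p+|\nabla\mu|^p}{\mu}\,\ind_{\{|v|<\mu\}} .
\]
Where $\eta(S)\ne0$ we have $\eta(S)/g\le4/(\lambda\mu)$, $|\xi|\le2|\nabla v|$ and $|c|\le C\lambda|\nabla\mu|\ind_{\{|v|<\mu\}}$. By Lemma~\ref{lem:vector}, the negative part of the first term obeys the same bound if $p\ge2$. If $p<2$, it is at most $C\lambda^{p-1}|\nabla\mu|^p/\mu$. None of these bounds depends on $t$, so integration gives the claim.
\end{proof}

The two lemmas yield the inequality on which all our results rest.

\begin{proposition}\label{prop:main}
Under the assumptions of Proposition~\ref{prop:doubling},
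\[
\mathcal I_\eps(u,v)\ge-C\lambda^\nu\Bigl(\iint|v|^{p-1}+\ET+\ES\Bigr)-C\lambda\EN .
\]
\end{proposition}

\begin{lemma}\label{lem:limit}
Let $\eps_j\to0$, and let $b(u_j)\to b(u)$ and $b(v_j)\to b(v)$ in $L^1(\Om_T)$. Suppose that $\liminf_j\mathcal I_{\eps_j}(u_j,v_j)\ge0$ for every $\zeta$ as above. Then $t\mapsto\int_\Om(b(u)-b(v))^+\dd x$ agrees almost everywhere with a nonincreasing function.
\end{lemma}

\begin{proof}
Replacing $u_j,v_j$ by $u,v$ changes $\mathcal I_{\eps_j}$ by at most $\|\zeta'\|_\infty(\|b(u_j)-b(u)\|_1+\|b(v_j)-b(v)\|_1)$. Since translations are continuous in $L^1$, we have $\mathcal I_{\eps_j}(u,v)\to\iint(b(u)-b(v))^+\zeta'$. This limit is therefore non-negative for every $\zeta\ge0$.
\end{proof}

\section{Estimates on error terms}

We begin with two bounds for the nodal error. The first holds for every supersolution.

\begin{lemma}\label{lem:nodal1}
Let $v$ be a weak supersolution and let $m>0$. Suppose that $\mu$ is independent of time, $\mu\le m$, and $\mu=m$ on $\partial\Om$. Then, with $C=C(p)$,
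\[
\EN\le C\Bigl(\frac1m\iint_{\{|v|<2m\}}|\nabla v|^p+\ES+m^{p-1}|\Om|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\vartheta\in C_0^\infty(0,T)$ with $0\le\vartheta\le1$ and $\int|\vartheta'|\le2$. Apply Lemma~\ref{lem:chain} with
\[
E(\tau)=\min\{1,(2+\tau/m)^+\},\qquad F=(1-\mu/m)\min\{2,(1-\tau/\mu)^+\}\,\vartheta(t).
\]
The product $EF$ vanishes for $|\tau|\ge2m$, and $E=1$ for $|\tau|<\mu$. Hence
\begin{multline*}
\iint_{\{|v|<\mu\}}\vartheta\Bigl(\frac1\mu-\frac1m\Bigr)\bigl(|\nabla v|^p-|\nabla v|^{p-1}|\nabla\mu|\bigr)\\
\le\frac2m\iint_{\{|v|<2m\}}|\nabla v|^{p-1}\bigl(|\nabla v|+|\nabla\mu|\bigr)+Cm^{p-1}|\Om| .
\end{multline*}
Use Young's inequality and let $\vartheta\uparrow1$.
\end{proof}

The second bound is for solutions, and it does not involve their energy.

\begin{lemma}\label{lem:nodal2}
Let $v$ be a bounded solution. Let $\Psi$ be Lipschitz on $\overline{\Om_T}$, and assume that the trace of $v$ satisfies $\min\{\Psi,\mu\}\le v\le\max\{\Psi,-\mu\}$ on $\Sigma$. Put $\rho=\max\{\mu,|\Psi|\}$. Then, with $C=C(p)$,
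\[
\EN\le C\Bigl(\|v\|_\infty^{p-1}|\Om|+\ET+\ES+\iint\Bigl(\frac{|\nabla\Psi|^p}\rho+\rho^{p-2}|\partial_t\Psi|\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $X=\max\{\Psi,-\mu\}$ and $Y=\max\{\Psi,\mu\}$, so that $|X|\le Y$. With $\vartheta$ as before, apply Lemma~\ref{lem:chain} to the subsolution $v$, with $E=1$ and
\[
F=\vartheta(t)F_0,\qquad F_0=\min\Bigl\{1,\frac{(\tau-X)^+}{2Y}\Bigr\}.
\]
We have $|\partial_tF_0|\le Y^{-1}(|\partial_tX|+|\partial_tY|)\ind_{\{|\tau|\le3Y\}}$. The gradient of $F_0(\cdot,\cdot,v)$ vanishes almost everywhere outside $U=\{X<v<X+2Y\}$. On $U$ it equals $\bigl(\nabla v-\nabla X-\frac{v-X}Y\nabla Y\bigr)/(2Y)$. Using Young's inequality and letting $\vartheta\uparrow1$, we get
\[
\iint_U\frac{|\nabla v|^p}Y\le C\|v\|_\infty^{p-1}|\Om|+C\iint\Bigl(\frac{|\nabla X|^p+|\nabla Y|^p}Y+Y^{p-2}\bigl(|\partial_tX|+|\partial_tY|\bigr)\Bigr).
\]
The pair $(X,Y)$ equals $(-\mu,\mu)$ where $\Psi<-\mu$, equals $(\Psi,\mu)$ where $|\Psi|\le\mu$, and equals $(\Psi,\Psi)$ where $\Psi>\mu$. In the last two cases $Y=\rho$. So the right-hand side has the required bound.

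The set $\{|v|<\mu,\ v>\Psi\}$ is contained in $U$, and $Y=\mu$ on it. This bounds its contribution to $\EN$. The same argument for $-v$ and $-\Psi$ handles $\{|v|<\mu,\ v<\Psi\}$. On $\{|v|<\mu,\ v=\Psi\}$ we have $\rho=\mu$, and $\nabla v=\nabla\Psi$ almost everywhere.
\end{proof}

In the rest of this section $\psi$ is admissible, with $k,L,f$ as in Definition~\ref{def:adm}. Constants $C$ depend only on $p,\Om,T$ and $\psi$. Constants $C_\lambda$ may also depend on $\lambda$.

\begin{lemma}\label{lem:boundary}
For every $\lambda\in(0,\frac14]$ there are $\eps\in(0,\lambda)$ and Lipschitz functions $\varphi^+$, $\varphi^-$, $\Psi_0$ and $\mu_0\ge\eps^{1/p}$ on $\Sigma$ with the following properties.
\begin{enumerate}
\item $0<\pm(\varphi^\pm-\psi)<C\lambda$.
\item $\varphi^+(y,t)\le\varphi^-(y,s)+\lambda\max\{|\varphi^-(y,s)|,\mu_0(y,s)/2\}$ whenever $|t-s|\le\eps$.
\item $\min\{\Psi_0,\mu_0\}\le\varphi^-\le\max\{\Psi_0,-\mu_0\}$.
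\item The function $\rho_0=\max\{\mu_0,|\Psi_0|\}$ satisfies $\rho_0\le C$, and
\[
\int_\Sigma\Bigl(\frac{\mu_0^p}\eps+|\nabla\mu_0|^p+\mu_0^{p-1}|\partial_t\mu_0|+|\nabla\Psi_0|^p+\rho_0^{p-1}|\partial_t\Psi_0|\Bigr)\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\lambda/50$ and $W(m)=\int_{\partial\Om}\Var_p[\psi]_m(y,\cdot)\dd y$. By Lemma~\ref{lem:var} and dominated convergence, $W(m)\to0$ as $m\downarrow0$. Let $0<m<k/30$. It will be fixed at the end, and no constant depends on $m$ or $\eps$. Choose $\eps\in(0,\lambda)$ so small that $r:=\eps^{1/p}\le m$ and
\begin{equation}\label{eq:uc}
|\psi(y,t)-\psi(y,s)|\le\theta m/2\qquad\text{for }|t-s|\le3\eps .
\end{equation}
We often suppress $y$.

\smallskip
\emph{Step 1: the function $\mu_0$.} With the intervals \eqref{eq:grid}, define
\begin{gather*}
e_i(y)=\frac2\theta\max_{t,s\in I_i}\bigl(|\psi(y,t)-\psi(y,s)|-\theta|\psi(y,s)|\bigr)^+,\\
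\mu_0(y,t)=\max\Bigl\{r,\ \max_i e_i(y)2^{-|t-t_i|/\eps}\Bigr\}.
\end{gather*}
Then $r\le\mu_0\le m$ and $|\partial_t\mu_0|\le\mu_0/\eps$. For $|t-s|\le\eps$ we have
\begin{equation}\label{eq:mu0}
\mu_0(t)\le2\mu_0(s),\qquad|\psi(t)-\psi(s)|\le\theta\bigl(|\psi(s)|+\mu_0(s)\bigr),
\end{equation}
where the second inequality follows by choosing $i$ with $s\in[t_i,t_i+\eps]$.

The function $e_i$ is unchanged when $\psi$ is replaced by $[\psi]_m$. Indeed, by \eqref{eq:uc} both positive parts vanish if $|\psi(s)|\ge m/2$, and otherwise $\psi(s),\psi(t)\in(-m,m)$. Therefore $e_i$ is $6L/\theta$-Lipschitz and $\sum_ie_i^p\le3(2/\theta)^p\Var_p[\psi]_m$. It follows that
\[
\bigl|\{\mu_0>r\}\bigr|\le\frac1\eps\int_{\{\mu_0>r\}}\mu_0^p\le C\int_{\partial\Om}\sum_ie_i^p\le C_\lambda W(m).
\]
Since $\nabla\mu_0=0$ almost everywhere on $\{\mu_0=r\}$, we conclude that
\begin{equation}\label{eq:mu0cost}
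\int_\Sigma\Bigl(\frac{\mu_0^p}\eps+|\nabla\mu_0|^p+\mu_0^{p-1}|\partial_t\mu_0|\Bigr)\le C+C_\lambda W(m).
\end{equation}

\smallskip
\emph{Step 2: the functions $\varphi^\pm$.} Let $f_\theta$ be given by Lemma~\ref{lem:play} with $\kappa=\theta r/4$. The continuous function $\psi-f$ vanishes on $\{|\psi|\le k\}$, so it is a uniform limit of Lipschitz functions vanishing there. Adding one of them to $f_\theta$, we get a Lipschitz function $h$ with
\[
|h-\psi|\le\theta|\psi|+\theta r/2,\qquad h=f_\theta\ \text{ on }\{|\psi|\le k\}.
\]
Define
\[
R=\max\{|h|,\mu_0\},\qquad D=\sgn(h)\min\bigl\{|h|,\,2(|h|-\theta\mu_0)^+\bigr\},\qquad\varphi^\pm=D\pm4\theta R .
\]
Then $|h-\psi|\le2\theta R$, $|D-h|\le\theta R$ and $R\le2\max\{|\psi|,m\}$. Hence
\begin{equation}\label{eq:phi}
\theta R\le\pm(\varphi^\pm-\psi)\le7\theta R\le\tfrac1{10}\max\{|\psi|,m\},
\end{equation}
which gives (1). Let $|t-s|\le\eps$. From \eqref{eq:mu0} we get $|\psi(t)-\psi(s)|\le3\theta R(s)$, and then $R(t)\le2R(s)$. Thus
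\[
\varphi^+(t)-\varphi^-(s)\le(14+3+7)\,\theta R(s)\le\lambda R(s)/2 .
\]
Since $|\varphi^--h|\le5\theta R$, we also have $R/2\le\max\{|\varphi^-|,\mu_0/2\}$. This proves (2).

\smallskip
\emph{Step 3: the function $\Psi_0$.} Let $f_*$ be given by Lemma~\ref{lem:play} with $\frac14$ in place of $\theta$ and with $\kappa=m/4$. Thus $|f_*-f|\le(|f|+m)/4$. Put
\[
\Psi_0=[\varphi^-]_{10m}+C_0\bigl(f_*-[f_*]_{3m}\bigr),\qquad C_0=8\max\{1,\|\psi\|_\infty/k\}.
\]
We use \eqref{eq:phi} in three cases.
\begin{itemize}
\item If $|\varphi^-|\le m$, then $|\psi|\le2m$ and $|f_*|<3m$, so $\Psi_0=\varphi^-$.
\item If $|\varphi^-|>m$, then $|f|\ge\frac9{10}m$, and $\varphi^-,\psi,f_*$ have the same sign.
\item If even $|\varphi^-|>10m$, then $|f|\ge9m$, so $C_0(|f_*|-3m)\ge C_0|f|/4\ge2|\psi|\ge|\varphi^-|$.
\end{itemize}
So wherever $|\varphi^-|>m$, the function $\Psi_0$ has the sign of $\varphi^-$ and $|\Psi_0|\ge|\varphi^-|$. Since $\mu_0\le m$, this proves (3).

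\smallskip
\emph{Step 4: proof of} (4). Where $|f_*|>3m$ we have $|f_*|\le2|f|\le4R$. Consequently $\rho_0\le CR\le C$ everywhere. On $\{|f_*|>3m\}$ we also have $\rho_0\le C|f_*|$.

On the open set $\{|\varphi^-|<10m\}$ we have $|\psi|<12m$, so $h=f_\theta$ and $|f_\theta|<13m$ there. As a function of the pair $(h,\mu_0)$, the quantity $\varphi^-$ is $3$-Lipschitz in each variable. It is independent of $h$ when $|h|<\theta\mu_0$, and independent of $\mu_0$ when $|h|>\mu_0$. On this set, therefore,
\[
|\nabla\varphi^-|\le C(1+|\nabla\mu_0|),\qquad R^{p-1}|\partial_t\varphi^-|\le C_\lambda|f_\theta|^{p-1}|\partial_tf_\theta|+C\mu_0^{p-1}|\partial_t\mu_0| .
\]
Lemma~\ref{lem:play} gives $|\nabla f_*|\le2L$ and
\[
\int_{\{|f_\theta|<13m\}}|f_\theta|^{p-1}|\partial_tf_\theta|\le C_\lambda\bigl(W(26m)+m^p\bigr),\qquad\int_\Sigma|f_*|^{p-1}|\partial_tf_*|\le C\bigl(W(k)+k^p\bigr).
\]
Together with \eqref{eq:mu0cost}, these estimates bound the integral in (4) by $C+C_\lambda(W(26m)+m^p)$. We fix $m$ so small that the second term is at most $1$.
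\end{proof}

\begin{proposition}\label{prop:bound}
For every $\lambda\in(0,\frac14]$ there are $\eps\in(0,\lambda)$ and Lipschitz functions $\varphi^\pm$ and $\mu>0$ on $\overline{\Om_T}$ with the following properties. We have $0<\pm(\varphi^\pm-\psi)<C\lambda$ on $\overline{\Om_T}$, the pair $(\varphi^+,\varphi^-)$ satisfies \eqref{eq:gap}, and
\[
\ET+\ES+\EN\le C\bigl(1+\|v\|_\infty^{p-1}\bigr)
\]
for every bounded solution $v$ with $v-\varphi^-\in V_0$.
\end{proposition}

\begin{proof}
Take $\eps$ and the functions from Lemma~\ref{lem:boundary}. The strict inequalities (1) persist near $\Sigma$ for any Lipschitz extensions of $\varphi^\pm$. By a cutoff we join these extensions to smooth approximations of $\psi\pm C\lambda/2$. Then (1) holds on all of $\overline{\Om_T}$.

Fix a collar whose height exceeds the bound for $\rho_0$ in (4). It does not depend on $\lambda$. In its coordinates define
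\[
\mu=\max\bigl\{\eps^{1/(p-1)},\ \mu_0\,\omega(\delta/\mu_0)\bigr\},\qquad\Psi=\Psi_0\,\omega(\delta/\rho_0),
\]
and let $\mu=\eps^{1/(p-1)}$ and $\Psi=0$ outside the collar. The lateral values of $\mu$ and $\Psi$ are $\mu_0$ and $\Psi_0$. So \eqref{eq:gap} holds and Lemma~\ref{lem:nodal2} applies. Moreover
\[
\iint\frac{\mu^{p-1}}\eps\le|\Om_T|+C\int_\Sigma\frac{\mu_0^p}\eps\le C .
\]
Write $\omega=\omega(\delta/\rho_0)$. In the collar, $\rho=\max\{\mu,|\Psi|\}$ satisfies $\rho_0\omega\le\rho\le\rho_0$, as one sees by considering the cases $\rho_0=\mu_0$ and $\rho_0=|\Psi_0|$. Hence $\omega/\rho\le1/\rho_0$. Since $p-2+1/p\ge0$, also $\omega^{1/p}\rho^{p-2}\le\rho_0^{p-2}$. Furthermore
\[
|\nabla\Psi|\le C\omega^{1/p}\bigl(1+|\nabla\Psi_0|+|\nabla\rho_0|\bigr),\qquad|\partial_t\Psi|\le C\omega^{1/p}\bigl(|\partial_t\Psi_0|+|\partial_t\rho_0|\bigr).
\]
Integrating first over $0<\delta<\rho_0$, we obtain
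\begin{multline*}
\iint\Bigl(\frac{|\nabla\Psi|^p}\rho+\rho^{p-2}|\partial_t\Psi|\Bigr)\\
\le C\int_\Sigma\Bigl(1+|\nabla\Psi_0|^p+|\nabla\rho_0|^p+\rho_0^{p-1}\bigl(|\partial_t\Psi_0|+|\partial_t\rho_0|\bigr)\Bigr)\le C
\end{multline*}
by (4). The same computation, with $\mu_0$ in place of both $\Psi_0$ and $\rho_0$, bounds $\ES+\iint\mu^{p-2}|\partial_t\mu|$. Lemma~\ref{lem:nodal2} now bounds $\EN$.
\end{proof}

\section{Comparison principle and uniqueness}

We can now state the results. By Definition~\ref{def:adm}, the first two apply in particular when
\[
|\psi(y,t)-\psi(y',s)|\le L\bigl(|y-y'|+|t-s|^{1/p}\bigr)\qquad\text{on }\Sigma .
\]

\begin{theorem}[Existence and uniqueness]\label{thm:unique}
Let $p>1$ and let $\psi\in C(\overline{\Om_T})$ be admissible. There is exactly one local solution of \eqref{PDE} that is continuous on $\overline\Om\times[0,T)$ and equals $\psi$ on $\pb\cap\{t<T\}$. If also $\psi\in V$, then every solution of the Cauchy--Dirichlet problem with boundary values $\psi$ coincides with it almost everywhere.
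\end{theorem}

\begin{theorem}[Comparison]\label{thm:main}
Let $p>1$. Let $u$ be a weak subsolution and $v$ a weak supersolution of \eqref{PDE}, and suppose that
\begin{equation}\label{eq:order}
u\le\psi\le v\ \text{ on }\pb,\qquad\psi\in C(\overline{\Om_T})\cap V .
\end{equation}
If $\psi$ is admissible, then $u\le v$ almost everywhere in $\Om_T$.
\end{theorem}

\begin{theorem}[Comparison without the Lipschitz condition]\label{thm:rough}
Let $u$ be a weak subsolution and $v$ a weak supersolution satisfying \eqref{eq:order}. Then $u\le v$ almost everywhere in each of the following cases.
\begin{enumerate}
\item[(i)] $p>2$, and for some $L>0$ we have $|\psi(y,t)-\psi(y,s)|\le L|t-s|^{(2p-2)/p^2}$ on $\Sigma$.
\item[(ii)] $1<p\le2$, and for some $q\in[1,p)$
\[
\sup_{s_0<\dots<s_N}\ \sum_{i=1}^N\max_{y\in\partial\Om}|\psi(y,s_i)-\psi(y,s_{i-1})|^q<\infty .
\]
\end{enumerate}
\end{theorem}

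We prove the theorems in reverse order. Theorem~\ref{thm:rough} covers Lipschitz functions $\psi$ for every $p$, and this case is used in the other two proofs.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
It suffices to show that $\liminf_{\eps\downarrow0}\mathcal I_\eps(u,v)\ge0$ for every $\zeta$. Then $\int_\Om(b(u)-b(v))^+\dd x$ is nonincreasing by Lemma~\ref{lem:limit}. Its averages over $(h,2h)$ tend to zero by \eqref{eq:order}, so it vanishes.

Let $d(x)=\dist(x,\partial\Om)$. We use that $|\{d<r\}|\le Cr$ in a Lipschitz domain.

\smallskip
\emph{Case} (i). Let $\alpha=(2p-2)/p^2$ and fix $\kappa>0$. For small $\eps$ put
\[
m=\kappa\eps^{\alpha/2},\qquad\lambda=\frac{2L}\kappa\eps^{\alpha/2},\qquad\mu(x)=\max\bigl\{\eps^{1/(p-1)},\ m\,\omega(\eps^{-1/p}d(x))\bigr\}.
\]
Since $\alpha/2<1/(p-1)$, we have $\mu\le m$ for small $\eps$, with equality on $\partial\Om$. Since $\lambda m/2=L\eps^\alpha$, condition \eqref{eq:gap} holds. Moreover
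\[
\ET+\ES\le C\bigl(1+m^{p-1}\eps^{1/p-1}\bigr),\qquad\lambda m^{p-1}\eps^{1/p-1}=2L\kappa^{p-2},\qquad\frac\lambda m=\frac{2L}{\kappa^2}.
\]
Proposition~\ref{prop:main} and Lemma~\ref{lem:nodal1} give
\[
\mathcal I_\eps(u,v)\ge-C\Bigl(\lambda+\kappa^{p-2}+\kappa^{-2}\iint_{\{|v|<2m\}}|\nabla v|^p\Bigr),
\]
with $C$ independent of $\eps$ and $\kappa$. The integral tends to zero with $\eps$, because $\nabla v=0$ almost everywhere on $\{v=0\}$. Let $\eps\downarrow0$ and then $\kappa\downarrow0$.

\smallskip
\emph{Case} (ii). With the intervals \eqref{eq:grid}, let $e_i$ be the maximum of $|\psi(y,t)-\psi(y,s)|$ over $y\in\partial\Om$ and $t,s\in I_i$. Then $\sum_ie_i^p\le C\max_ie_i^{p-q}\to0$ as $\eps\downarrow0$. Put $e(t)=4\max_ie_i2^{-|t-t_i|/\eps}$ and
\[
\mu(x,t)=\lambda^{-1}\max\bigl\{\eps^{2/(p-1)},\ e(t)\,\omega(\eps^{-1/p}d(x))\bigr\}.
\]
For $|t-s|\le\eps$ we have $|\psi(y,t)-\psi(y,s)|\le e(s)/2$, so \eqref{eq:gap} holds for every $\lambda$. Using $|e'|\le e/\eps$ and then H\"older's inequality, we get
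\begin{align*}
\lambda^{p-1}(\ET+\ES)&\le C\eps+C\eps^{1/p-1}\int_0^Te^{p-1}\dd t\\
&\le C\eps+C\eps^{1/p}\sum_ie_i^{p-1}\le C\eps+C\Bigl(\sum_ie_i^p\Bigr)^{1/p'} .
\end{align*}
Also $\lambda\EN\le\lambda^2\eps^{-2/(p-1)}\iint|\nabla v|^p$. In Proposition~\ref{prop:main} we let first $\lambda\downarrow0$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda_j\downarrow0$, and take $\eps_j,\varphi_j^\pm,\mu_j$ from Proposition~\ref{prop:bound}. After passing to a subsequence, $\varphi_j^+$ decreases and $\varphi_j^-$ increases to $\psi$, uniformly. Let $z_j^\pm$ be solutions with boundary values $\varphi_j^\pm$, given by (F1). By Theorem~\ref{thm:rough},
\[
z_j^-\le z_{j+1}^-\le z_{j+1}^+\le z_j^+ .
\]
Comparison with constants shows that these functions are uniformly bounded. Denote their limits by $z^-\le z^+$.

Propositions~\ref{prop:main} and~\ref{prop:bound} give $\mathcal I_{\eps_j}(z_j^+,z_j^-)\ge-C\lambda_j^\nu$ for each $\zeta$ and all large $j$. By Lemma~\ref{lem:limit}, the function $\int_\Om(b(z^+)-b(z^-))\dd x$ is nonincreasing in time. We have $z_j^-\le z^-\le z^+\le z_j^+$, so the initial conditions for $z_j^\pm$ bound this function by
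\[
\int_\Om\bigl(b(\varphi_j^+(x,0))-b(\varphi_j^-(x,0))\bigr)\dd x
\]
for every $j$. This bound tends to zero. Hence
\begin{equation}\label{eq:squeeze}
z^+=z^-\quad\text{almost everywhere.}
\end{equation}
So far we have used only that $\psi$ is admissible.

By \eqref{eq:order}, we have $u\le\varphi_j^+\le z_j^+$ and $z_j^-\le\varphi_j^-\le v$ on $\pb$. Theorem~\ref{thm:rough} gives $u\le z_j^+$ and $z_j^-\le v$. Therefore $u\le z^+=z^-\le v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $z_j^\pm$ be as above. They are continuous on $\overline\Om\times[0,T)$. By (F2), only the corner points $(y,0)$ with $y\in\partial\Om$ need an argument. Let $B\in C(\overline\Om)\cap W^{1,p}(\Om)$ be the $p$-harmonic function with boundary values $|x-y|$. Then $B\ge|x-y|$, since convex functions are $p$-subharmonic. Let $M$ be the Lipschitz constant of $\varphi_j^\pm$. Comparison with stationary solutions gives
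\[
|z_j^\pm-\varphi_j^\pm(y,0)|\le M(\kappa+B)\qquad\text{in }\Om\times(0,\kappa)
\]
for every small $\kappa>0$. This proves continuity at $(y,0)$.

\smallskip
\emph{Existence.} By (F2) and \eqref{eq:squeeze}, both sequences converge locally uniformly in $\Om_T$ to one function $z$. Since $z_j^-\le z\le z_j^+$, it takes the values $\psi$ continuously. We check that $z$ is a local solution.

Suppose that $w$ is bounded, $\nabla w\in L^p_{\rm loc}$, and $\partial_tb(w)=\dv\mathbf a$ with $\mathbf a\in L^{p'}_{\rm loc}$. Let $0\le\chi\in C_0^\infty(\Om_T)$ and $N\ge\|w\|_\infty$. Applying \eqref{eq:chain} in a subcylinder to $\pm w$, with $F=(N\pm[\tau]_N)\chi$, we obtain
\begin{equation}\label{eq:energy}
\iint\mathbf a\cdot\nabla(w\chi)=\frac1{p'}\iint|w|^p\,\partial_t\chi .
\end{equation}
For $w=z_j^+$, with a power of a cutoff as $\chi$, this bounds $\nabla z_j^+$ in $L^p_{\rm loc}$. Along a subsequence, $\nabla z_j^+\rightharpoonup\nabla z$ and $A(\nabla z_j^+)\rightharpoonup\mathbf a$ locally, and $\partial_tb(z)=\dv\mathbf a$. Comparing \eqref{eq:energy} for $z_j^+$ and for $z$, we find
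\[
\iint\chi\,A(\nabla z_j^+)\cdot\nabla z_j^+\to\iint\chi\,\mathbf a\cdot\nabla z .
\]
By monotonicity, $\iint\chi\,(\mathbf a-A(\xi))\cdot(\nabla z-\xi)\ge0$ for all $\xi\in L^p_{\rm loc}$. Minty's argument gives $\mathbf a=A(\nabla z)$.

\smallskip
\emph{Uniqueness.} Let $u$ be a continuous local solution with boundary values $\psi$, and fix $j$ and $T'<T$. Then $u<z_j^+$ near the parabolic boundary of $\Om\times(0,T')$. Choose a smooth domain $\Om'\Subset\Om$ and $T''>0$ so that this strict inequality holds on the complement of $\Om'\times(T'',T']$ in $\overline\Om\times[0,T']$. Some smooth function lies strictly between $u$ and $z_j^+$ on the parabolic boundary of $\Om'\times(T'',T')$. Theorem~\ref{thm:rough}, applied in that cylinder, gives $u\le z_j^+$. In the same way $u\ge z_j^-$, and so $u=z$.

Finally, let $\psi\in V$ and let $u$ solve the Cauchy--Dirichlet problem. The last paragraph of the previous proof gives $z^-\le u\le z^+$, so $u=z$ almost everywhere.
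\end{proof}

\appendix

\section{Functions of finite \texorpdfstring{$p$}{p}-variation}

\begin{lemma}\label{lem:var}
If $f\in C([0,T])$ and $\Var_pf<\infty$, then $\Var_p[f]_m\to0$ as $m\downarrow0$.
\end{lemma}

\begin{proof}
First, $\Var_p(f;[a,a+\kappa])\to0$ as $\kappa\downarrow0$. Otherwise it exceeds some $c>0$ for all $\kappa$. By continuity of $f$ at $a$, each $\kappa$ then admits $\kappa'\in(0,\kappa)$ with $\Var_p(f;[a+\kappa',a+\kappa])>c$. Iterating contradicts $\Var_pf<\infty$. The same holds for $[a-\kappa,a]$.

Let $J$ run over the closures of the components of $\{f\ne0\}$. Split each interval of a partition at its first and last zero of $f$, if there are any. This shows that
\[
\Var_p[f]_m\le2^{p-1}\sum_J\Var_p([f]_m;J).
\]
The terms are dominated by $\Var_p(f;J)$, whose sum is at most $\Var_pf$. So it is enough to treat one interval $J=[a,a']$. For small $m$ the function $[f]_m$ is constant on $[a+\kappa,a'-\kappa]$, and then
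\[
\Var_p([f]_m;J)\le2^{p-1}\bigl(\Var_p(f;[a,a+\kappa])+\Var_p(f;[a'-\kappa,a'])\bigr).
\]
The right-hand side tends to zero with $\kappa$.
\end{proof}

The next construction is a discrete form of the play operator from the theory of hysteresis \cite{KP89}.

\begin{lemma}\label{lem:play}
Let $f\in C(\Sigma)$ be $L$-Lipschitz in $y$, and let $0<\theta\le\frac14$ and $\kappa>0$. There is a Lipschitz function $f_\theta$ on $\Sigma$ that is $2L$-Lipschitz in $y$, satisfies $|f_\theta-f|\le\theta|f|+\kappa$, and obeys
\[
\int_{\{t:\,|f_\theta(y,t)|<m\}}|f_\theta|^{p-1}|\partial_tf_\theta|\dd t\le2m^p+(2/\theta)^p\Var_p[f]_{2m}(y,\cdot)
\]
for all $y\in\partial\Om$ and $m>0$.
\end{lemma}

\begin{proof}
Take a partition $(s_i)$ of $[0,T]$ on whose intervals every $f(y,\cdot)$ oscillates by at most $\kappa/2$. Let $a_i=f(y,s_i)$ and $c_0=a_0$. Let $c_i$ be the point of $[a_i-\theta|a_i|,a_i+\theta|a_i|]$ nearest to $c_{i-1}$. Define $f_\theta(y,\cdot)$ by linear interpolation of the values $c_i$ at $s_i$. Then $|f_\theta-f|\le\theta|f|+\kappa$. The number $c_i$ is the median of $c_{i-1}$ and the two endpoints, and the median is $1$-Lipschitz for the maximum norm. By induction, each $c_i$ is $2L$-Lipschitz in $y$.

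Fix $y$ and let $G(c)=|[c]_m|^{p-1}[c]_m$. The integral equals $\frac1p\sum_i|G(c_i)-G(c_{i-1})|$. Discard the steps with $c_i=c_{i-1}$, and group the others into maximal blocks of steps in the same direction. The first block contributes at most $2m^p$ to the sum.

An upward block ends at an index with $c_i=a_i-\theta|a_i|$, and a downward block at an index with $c_i=a_i+\theta|a_i|$. So each later block contributes $G(c')-G(c)$, where
\[
a+\theta|a|=c<c'=a'-\theta|a'|
\]
and $a,a'$ are, in some order, the values of $f$ at the ends of this block and of the preceding one. The contribution vanishes unless $c<m$ and $c'>-m$, which we now assume.

If $|c'|\le m$, then $|a'|\le2m$ and $a'-c'=\theta|a'|\ge\frac\theta2|c'|$. If $c'>m$, then $a'\ge(1+\theta)m$. In both cases $[a']_{2m}-[c']_m\ge\frac\theta2|[c']_m|$. Symmetrically, $[c]_m-[a]_{2m}\ge\frac\theta2|[c]_m|$. Hence
\[
G(c')-G(c)\le\bigl(|[c]_m|+|[c']_m|\bigr)^p\le(2/\theta)^p\bigl([a']_{2m}-[a]_{2m}\bigr)^p .
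\]
Summing over the blocks proves the estimate.
\end{proof}

\section{Algebraic inequalities}

We use the notation of Section~\ref{sec:doubling}. The constants depend only on $p$.

\begin{lemma}\label{lem:Q}
For all $z,w\in\R$ and $\mu>0$,
\begin{gather*}
\bigl|Q-(b(z)-b(w))^+\bigr|\le C\lambda^\nu(|w|+\mu)^{p-1},\\
|Q-\tilde Q|\le C\lambda^\nu\mu^{p-1},\qquad|\tilde Q_\mu|\le C\lambda^\nu\mu^{p-2}.
\end{gather*}
\end{lemma}

\begin{proof}
Both $Q$ and $\tilde Q$ are homogeneous of degree $p-1$ in $(z,w,\mu)$, so we may take $\mu=1$. By Fubini's theorem, $Q=\int(b(z)-b(\Phi_\sigma(w)))^+\eta\dd\sigma$. We have $|\Phi_\sigma(w)-w|\le2\lambda(|w|+1)$. The first estimate follows, because $b$ is homogeneous and $\nu$-H\"older continuous on bounded sets.

Next,
\[
Q-\tilde Q=\int\eta(\sigma)\int_w^\infty\ind_{\{z>\Phi_\sigma(\tau)\}}\Bigl(b'(\Phi_\sigma(\tau))\Phi_\sigma'(\tau)-b'(\tau)\Phi_\sigma'(\tau)^{p-1}\Bigr)\dd\tau\dd\sigma .
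\]
For $|\tau|\ge1$ we have $\Phi_\sigma(\tau)=(1\pm\sigma)\tau$, and the bracket vanishes. Over $|\tau|\le4\lambda$ each of its two terms has integral at most $C\lambda^{p-1}$. For $4\lambda<|\tau|<1$ we have $|\Phi_\sigma(\tau)-\tau|\le2\lambda\le|\tau|/2$ and $|\Phi_\sigma'-1|\le2\lambda$. There the bracket is bounded in absolute value by $C\lambda(|\tau|^{p-2}+|p-2|\,|\tau|^{p-3})$. Integration gives the second estimate.

Finally, with $K_1$ as in the proof of Lemma~\ref{lem:spatial},
\[
K_\mu=-(1+Sg_w)^{p-1}\eta(S)\,\frac{Sg_\mu}g+K_1\,g_{w\mu}.
\]
By \eqref{eq:g}, $|K_\mu(z,\tau,1)|\le C(\ind_{\{|\tau-z|\le2\lambda\}}+\lambda)\ind_{\{|\tau|<1\}}$. Integrating against $b'(\tau)$ gives the third estimate.
\end{proof}

The last inequality is a form of \cite[Lemma B.2]{AP26}.

\begin{lemma}\label{lem:vector}
For all $\xi,\xi',c\in\R^n$,
\[
\bigl(A(\xi')-A(\xi)\bigr)\cdot(\xi'-\xi-c)\ge-C|c|^{1+\nu}\bigl(|\xi|+|c|\bigr)^{p-1-\nu}.
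\]
\end{lemma}

\begin{proof}
It is standard that $(A(\xi')-A(\xi))\cdot(\xi'-\xi)$ and $|A(\xi')-A(\xi)|\,|\xi'-\xi|$ are both comparable to $(|\xi|+|\xi'|)^{p-2}|\xi'-\xi|^2$. So the left-hand side is non-negative unless $|\xi'-\xi|\le C|c|$. In that case it is at least $-|c|\,|A(\xi')-A(\xi)|$, and we use $|A(\xi')-A(\xi)|\le C|\xi'-\xi|^\nu(|\xi|+|\xi'|)^{p-1-\nu}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL83} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{ALP26} R. Anttila, P. Lindqvist and M. Parviainen, \emph{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748 (2026).

\bibitem{AP26} R. Anttila and M. Parviainen, \emph{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835 (2026).

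\bibitem{BDGLS26} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, \emph{Lipschitz bounds and gradient continuity for the Trudinger equation}, arXiv:2611.19266 (2026).

\bibitem{BDL21} V. B\"ogelein, F. Duzaar and N. Liao, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation}, J. Funct. Anal. \textbf{281} (2021), 109173.

\bibitem{BS24} V. B\"ogelein and M. Strunk, \emph{A comparison principle for doubly nonlinear parabolic partial differential equations}, Ann. Mat. Pura Appl. (4) \textbf{203} (2024), 779--804.

\bibitem{KP89} M. A. Krasnosel'ski\u\i\ and A. V. Pokrovski\u\i, \emph{Systems with Hysteresis}, Springer, Berlin, 1989.

\bibitem{Kru70} S. N. Kru\v zkov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. \textbf{81(123)} (1970), 228--255.

\bibitem{Lic19} M. W. Licht, \emph{Smoothed projections over weakly Lipschitz domains}, Math. Comp. \textbf{88} (2019), 179--210.

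\bibitem{LL22} E. Lindgren and P. Lindqvist, \emph{On a comparison principle for Trudinger's equation}, Adv. Calc. Var. \textbf{15} (2022), 401--415.

\bibitem{LPS26} P. Lindqvist, M. Parviainen and J. Siltakoski, \emph{Nonnegative viscosity and weak solutions to Trudinger's parabolic equation}, arXiv:2610.09905 (2026).

\bibitem{Ott96} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.

\bibitem{Tru68} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. \textbf{21} (1968), 205--226.

\end{thebibliography}

\end{document}
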